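\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[A short proof of adjunction and its inversion]
{A short proof of adjunction and inversion of adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{adjunction, inversion of adjunction, log canonical centers,
adjoint ideals}

\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fujino and Hashizume on
adjunction and its inversion for an arbitrary log canonical center.
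A lifting theorem for functions yields inversion of adjunction
directly, and it reduces adjunction to the classical canonical bundle
formula for kawamata log terminal fibers.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

All varieties below are defined over $\mathbb C$. Our purpose is to
give a simpler proof of the following theorem of Fujino and Hashizume.

\begin{thm}[{\cite[Theorem 1.1]{fh}}]\label{thm1.1}
Consider a normal variety $X$ with an effective $\mathbb R$-divisor
$\Delta$ for which $K_X+\Delta$ is $\mathbb R$-Cartier, and the
normalization $\nu\colon Z\to W$ of a log canonical center $W$ of
$(X,\Delta)$. There is a decomposition
$$
\nu^*(K_X+\Delta)=K_Z+B_Z+M_Z
$$
in which $(Z,B_Z+M_Z)$ is an NQC generalized pair. This pair is
\begin{itemize}
\item[(A)] generalized log canonical exactly when $(X,\Delta)$ is
log canonical near $W$, and
\item[(B)] generalized kawamata log terminal exactly when
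$(X,\Delta)$ is log canonical near $W$ and $W$ is minimal among its
log canonical centers.
\end{itemize}
\end{thm}

What we actually prove is their sharper statement on b-divisors.

\begin{thm}[{\cite[Theorem 1.2]{fh}}]\label{thm1.2}
In the situation of Theorem \ref{thm1.1}, let $\mathbf B$ and
$\mathbf M$ be the $\mathbb R$-b-divisors on $Z$ given by Definition
\ref{def1.3}, so that
$\nu^*(K_X+\Delta)=\mathbf K_Z+\mathbf B_Z+\mathbf M_Z$.
Then $\mathbf B_Z\geq 0$, and some smooth quasi-projective variety
$Z'$ with a projective birational morphism $p\colon Z'\to Z$ satisfies:
\begin{itemize}
\item[(i)] $\mathbf M_{Z'}$ is potentially nef and
$\mathbf M=\overline{\mathbf M_{Z'}}$,
\item[(ii)] $\mathbf K+\mathbf B=
\overline{\mathbf K_{Z'}+\mathbf B_{Z'}}$,
\item[(iii)] $\mathbf B_{Z'}$ has simple normal crossing support,
\item[(iv)] $\nu\circ p(\mathbf B^{>1}_{Z'})=W\cap\Nlc(X,\Delta)$ as
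sets, and
\item[(v)] $\nu\circ p(\mathbf B^{\geq 1}_{Z'})=
W\cap\bigl(\Nlc(X,\Delta)\cup\bigcup W^\dag\bigr)$ as sets, the union
being taken over the log canonical centers $W^\dag\not\supset W$ of
$(X,\Delta)$.
\end{itemize}
The equality $\mathbf B^{>1}_{Z'}=0$ is equivalent to the log
canonicity of $(X,\Delta)$ near $W$. The equality
$\mathbf B^{\geq 1}_{Z'}=0$ is equivalent to this together with the
minimality of $W$. If $W$ is a curve, then $\mathbf M_{Z'}$ is
semi-ample. If $K_X+\Delta$ is $\mathbb Q$-Cartier, then $\mathbf B$
and $\mathbf M$ have rational coefficients.
\end{thm}

Here $\Nlc(X,\Delta)$ is the locus where the pair is not log
canonical. The b-divisors are the same as those in \cite{fh}.

\begin{defn}[{see \cite[Definition 1.3]{fh}}]\label{def1.3}
A {\em place} of $W$ is a prime divisor $T$ over $X$ with center $W$
and discrepancy $-1$. Realize $T$ on a log resolution
$f\colon Y\to X$, write $K_Y+\Delta_Y=f^*(K_X+\Delta)$, and set
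$\Delta_T=(\Delta_Y-T)|_T$. For a prime divisor $P$ over $Z$, let
$\alpha_{P,T}$ be the log canonical threshold of the pullback of $P$
with respect to $(T,\Delta_T)$ over the generic point of $P$ (see
Definition \ref{def2.3}). The coefficient of $\mathbf B$ at $P$ is
$1-\alpha_P$, where
$$
\alpha_P=\inf_T\alpha_{P,T}
$$
and $T$ ranges over all places of $W$. Finally, choose an
$\mathbb R$-Cartier divisor $D$ on $Z$ representing
$\nu^*(K_X+\Delta)$, which we take to be $\mathbb Q$-Cartier if
$K_X+\Delta$ is so, and set
$\mathbf M=\overline D-\mathbf K-\mathbf B$.
\end{defn}

The proof in \cite{fh} works with the union of all the places on $Y$,
which is reducible in general. It uses quasi-log schemes, the theory
of basic slc-trivial fibrations \cite{fujino-slc} (and through it
variations of mixed Hodge structure), and functorial partial
resolutions of cyclic covers of reducible varieties. For (iv) it also
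uses the existence of log canonical modifications \cite{fh-lc}.

We use none of these, and we work with one place $T$ at a time. The
main ingredient is the following statement.

\begin{thm}[see Theorem \ref{thm3.2}]\label{thm1.4}
Suppose that $X$ is affine. Let $g\ne 0$ be a rational function on $W$
such that every non-klt center of $(T,\Delta_T-\ddiv g)$ dominates
$W$. Then $g$ is the restriction of a rational function $G$ on $X$
such that every non-klt center of $(X,\Delta-\ddiv G)$ contains $W$.
\end{thm}

Theorem \ref{thm1.4} comes from a single exact sequence. It gives
inversion of adjunction and the effectivity of $\mathbf B_Z$. It also
shows that $\alpha_P$ can be computed from any place, and over any
divisor above $P$ on the Stein factorization of that place. We may
therefore choose a place that comes from a minimal stratum, and then
the canonical bundle formula of Kawamata and Ambro applies. The four
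substantial results that we quote are Theorems
\ref{thm2.4}--\ref{thm2.7}. The minimal model program enters only
once, through a dlt blow-up of a log canonical pair.

The next remarks describe the earlier work on which we build.

\begin{rem}[Kawakita's and Hacon's inversion of adjunction]
The idea of our proof of (iv) is Kawakita's \cite{kawakita}. For
divisorial centers he lifts a fixed ideal again and again, and he
concludes by Zariski's subspace theorem. Theorem \ref{thm1.4} lets us
do this in any codimension, with one function in place of an ideal.
Centers of higher codimension were treated by means of the minimal
model program in \cite{hacon} and \cite{fh-lc}. See \cite{filipazzi}
for generalized pairs.
\end{rem}

\begin{rem}[Eisenstein's restriction theorem]
The closest precursor of Theorem \ref{thm1.4} is the main theorem of
\cite{eisenstein}. There $X$ is smooth and projective and $W$ has a
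unique place, so that local vanishing applies. Killing a connecting
homomorphism by torsion-freeness is the method of \cite{ambro-qlog}
and \cite{fujino-fund}. For one place among many, the connecting
homomorphism need not be zero. Our observation is that it still
vanishes on the functions that come from $W$, and that this is enough.
\end{rem}

\begin{rem}[Places and minimal strata]
The independence of $\alpha_{P,T}$ from $T$ was stated in
\cite{hacon} and proved with the minimal model program in
\cite{fh-inv}. We obtain it again in Theorem \ref{thm4.1}. Passing to
a minimal stratum and its Stein factorization is an idea of Koll\'ar
\cite{kollar-sources} and of Fujino and Gongyo \cite{fg}. The polytope
argument of Section \ref{sec5} is a version of those in \cite{hu} and
\cite[Section 5]{fh}.
\end{rem}

The paper is arranged as follows. Section \ref{sec2} fixes the
notation and states the quoted results. In Section \ref{sec3} we prove
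the lifting theorem and inversion of adjunction for one place. Section
\ref{sec4} compares the thresholds. Section \ref{sec5} extends the
classical canonical bundle formula to real coefficients. Theorems
\ref{thm1.2} and \ref{thm1.1} are proved in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

Our terminology is that of \cite{km} and \cite{fujino-fund}, with the
usual abbreviations lc, klt, dlt, and snc. A {\em stratum} of a
reduced snc divisor is an irreducible component of an intersection of
one or more of its components.

\begin{defn}[Pairs]\label{def2.1}
In a {\em pair} $(X,\Delta)$, the variety $X$ is normal and
$K_X+\Delta$ is $\mathbb R$-Cartier, but $\Delta$ may have negative
coefficients. For a prime divisor $E$ over $X$, we write $c_X(E)$ for
its center and $A_\Delta(E)=1+a(E,X,\Delta)$ for its log discrepancy.
A {\em resolution} of the pair is a projective birational morphism
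$f\colon Y\to X$ such that $Y$ is smooth and the divisor $\Delta_Y$
given by $K_Y+\Delta_Y=f^*(K_X+\Delta)$ has snc support.
\end{defn}

We often use the following facts (see \cite[Section 2.3]{km}). If
$c_Y(E)\not\subset\Supp\Delta_Y^{>1}$, then $A_\Delta(E)\geq 0$, and
equality forces $c_Y(E)$ to be a stratum of $\Delta_Y^{=1}$.
Conversely, blowing up such a stratum gives a divisor of log
discrepancy zero.

\begin{defn}[b-divisors and potential nefness]\label{def2.2}
We write $\mathbf K$ for the canonical b-divisor, and $\overline D$
for the b-divisor formed by the pullbacks of an $\mathbb R$-Cartier
divisor $D$. An $\mathbb R$-divisor on a normal variety is
{\em potentially nef} if it is a finite sum of positive real multiples
of restrictions of nef Cartier divisors on normal completions.
\end{defn}

\begin{defn}[Thresholds]\label{def2.3}
Let $h\colon S\to V$ be a projective surjective morphism of varieties
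with $S$ smooth. Let $\Gamma$ be an $\mathbb R$-divisor on $S$ with
snc support whose horizontal coefficients are at most one. A prime
divisor $F$ over $S$ is {\em vertical} if $h(c_S(F))\ne V$. In this
case
$$
\ord_F|_{\mathbb C(V)}=m_{F/P}\ord_P
$$
for a unique prime divisor $P$ over $V$ and a positive integer
$m_{F/P}$, and $c_V(P)=h(c_S(F))$. We say that $F$ {\em lies over}
$P$, and we put
\begin{equation}\label{eq2.1}
\alpha_P(S,\Gamma)=\min_{F\text{ over }P}\frac{A_\Gamma(F)}{m_{F/P}}.
\end{equation}
Pass to smooth models on which $P$ is a divisor and $\Gamma$ and
$h^*P$ together have snc support, replacing $\Gamma$ by its crepant
pullback. Then \eqref{eq2.1} is the lc threshold of $h^*P$ over the
generic point of $P$, and the minimum is attained by a component of
$h^*P$. By generic smoothness it equals one for all but finitely many
$P$ on a given model.

The {\em discriminant b-divisor} of $(S,\Gamma)\to V$ has coefficient
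$1-\alpha_P(S,\Gamma)$ at $P$. If $V$ is normal and
$K_S+\Gamma\sim_{\mathbb R}h^*D$, then the {\em moduli b-divisor} is
$\overline D-\mathbf K$ minus the discriminant b-divisor.
\end{defn}

Thus $\alpha_{P,T}=\alpha_P(T,\Delta_T)$. We now state the four
results on which the proof rests.

\begin{thm}[{Torsion-freeness, \cite[Theorem 6.3 (i)]{fujino-fund}}]
\label{thm2.4}
Let $f\colon Y\to X$ be a projective morphism with $Y$ smooth, and let
$\Theta$ be an $\mathbb R$-divisor with snc support and coefficients
in $[0,1]$. Let $L$ be a Cartier divisor with
$L\sim_{\mathbb R,f}K_Y+\Theta$. Then the support of any nonzero
section of $R^qf_*\mathcal O_Y(L)$ contains $f(Y)$ or the image of a
stratum of $\Theta^{=1}$.
\end{thm}

\begin{thm}[{Zariski's subspace theorem, \cite[(10.6)]{abhyankar}}]
\label{thm2.5}
Let $f\colon Y\to X$ be a birational morphism of normal varieties, let
$y\in Y$ be a closed point, and put $x=f(y)$. For every $k$ there is
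an $n$ with
$\mathfrak m_y^n\cap\mathcal O_{X,x}\subset\mathfrak m_x^k$.
\end{thm}

\begin{thm}[{Dlt blow-ups, \cite[Theorem 10.4]{fujino-fund}}]
\label{thm2.6}
A quasi-projective lc pair with effective boundary admits a projective
crepant birational morphism from a dlt pair $(X^d,\Delta^d)$.
\end{thm}

Theorem \ref{thm2.6} is due to Hacon. We combine it with ordinary dlt
adjunction (see \cite[Proposition 3.9.2]{fujino-what} and
\cite[Section 4.2]{kollar-book}). Namely, an lc center $S_0$ of
$(X^d,\Delta^d)$ is normal, and the pair is snc at the generic point
of $S_0$. Iterated adjunction gives a dlt pair $(S_0,\Gamma_0)$ with
$\Gamma_0\geq 0$, whose lc centers are the lc centers of
$(X^d,\Delta^d)$ strictly contained in $S_0$.

\begin{thm}[Canonical bundle formula for klt fibers]\label{thm2.7}
Let $h\colon S\to V$ be a surjective morphism with connected fibers
between smooth projective varieties, with generic fiber $S_\eta$. Let
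$\Sigma_S\subset S$ and $\Sigma\subset V$ be reduced snc divisors such
that
\begin{itemize}
\item[$(*)$] $h^{-1}(\Sigma)\subset\Sigma_S$, and $S$ and all strata
of $\Sigma_S$ are smooth over $V\setminus\Sigma$.
\end{itemize}
Let $\Gamma$ and $D$ be $\mathbb Q$-divisors supported on $\Sigma_S$
and $\Sigma$, respectively, with $K_S+\Gamma\sim_{\mathbb Q}h^*D$.
Assume that
\begin{itemize}
\item[$(**)$] $-\lfloor\Gamma\rfloor|_{S_\eta}$ is effective and
$h^0(S_\eta,-\lfloor\Gamma\rfloor|_{S_\eta})=1$.
\end{itemize}
Then the moduli b-divisor is $\overline N$ for a nef
$\mathbb Q$-divisor $N$ on $V$. If $V$ is a curve, then $N$ is
semi-ample.
\end{thm}

This is the theorem of Kawamata \cite[Theorem 2]{kawamata} and Ambro
\cite[Theorems 0.1 and 0.2]{ambro-bp}. For the above form, in which
$(*)$ specifies the model, see
\cite[Proposition 8.4.9 and Theorem 8.5.1]{kollar-cbf}.

\section{Lifting theorem and inversion of adjunction}\label{sec3}

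We must allow $\Delta$ to have negative coefficients away from the
generic point of $W$, because we will modify $X$ in Section \ref{sec4}.

\begin{setting}\label{set3.1}
Let $(X,\Delta)$ be a pair and let $W\subsetneq X$ be a closed
subvariety with generic point $\eta$. Assume that $\Delta$ is
effective and $(X,\Delta)$ is lc near $\eta$, and let $T$ be a place
of $W$. On a resolution $f\colon Y\to X$ containing $T$ we have the
pair $(T,\Delta_T)$ over $W$. Its horizontal coefficients are at most
one, and its log discrepancies do not depend on $Y$.

In the following formulas, $E$ ranges over the prime divisors over $X$
with $\eta\notin c_X(E)$, and $F$ ranges over the vertical prime
divisors over $T$. We put
$$
N_X=\bigcup_{A_\Delta(E)\leq 0}c_X(E),\quad
N_T=\bigcup_{A_{\Delta_T}(F)\leq 0}f(c_T(F)),\quad
N^-_T=\bigcup_{A_{\Delta_T}(F)<0}f(c_T(F)).
$$
When $X$ is affine we also put, with the convention $\ord 0=\infty$,
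\begin{align*}
J_X(\Delta)&=\{G\in\mathcal O_{X,\eta}\mid
A_\Delta(E)+\ord_EG>0\text{ for all }E\},\\
J_T(\Delta)&=\{g\in\mathbb C(W)\mid
A_{\Delta_T}(F)+\ord_Fg>0\text{ for all }F\}.
\end{align*}
\end{setting}

We record three elementary properties.
\begin{itemize}
\item[(a)] The set $N_X$ is the union of $f(\Delta_Y^{>1})$ and those
images of strata of $\Delta_Y^{=1}$ that miss $\eta$. The same holds
for $N_T$ with $\Delta_T$ in place of $\Delta_Y$, and
$N_T^-=f(\Delta_T^{>1})$. So these sets are closed, miss $\eta$, and
are compatible with shrinking $X$.
\item[(b)] If $\Delta\geq 0$, then $J_X(\Delta)\subset\mathcal O(X)$.
Indeed, $A_\Delta(E)\leq 1$ for every prime divisor $E$ on $X$, so an
element of $J_X(\Delta)$ has no poles.
\item[(c)] Let $G$ be a unit of $\mathcal O_{X,\eta}$ and let
$t\in\mathbb R$. Then $\Delta+t\ddiv G$ also satisfies Setting
\ref{set3.1}, and the induced divisor on $T$ is
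$\Delta_T+t\ddiv(G|_T)$.
\end{itemize}

\begin{thm}[Lifting theorem]\label{thm3.2}
In Setting \ref{set3.1}, assume that $X$ is affine. Then the
restriction map $\mathcal O_{X,\eta}\to\mathbb C(W)$ sends
$J_X(\Delta)$ onto $J_T(\Delta)$.
\end{thm}

\begin{proof}
\setcounter{step}{0}
\begin{step}
Let $H$ be the sum of the components of $\Delta_Y^{=1}$ whose images
contain $\eta$. In particular $T\leq H$. We may assume that the image
of every stratum of $H$ contains $\eta$. Indeed, suppose that the
image of a stratum $C$ misses $\eta$, and blow up $C$. The new $H$ is
the strict transform of the old one, and its strata are the strict
transforms of the old strata not contained in $C$. Hence the number of
offending strata drops.

Put $L=H-\lfloor\Delta_Y\rfloor$. Then $T\not\subset\Supp L$ and
\begin{equation}\label{eq3.1}
\Delta_Y=H+\{\Delta_Y\}-L,\qquad
\Delta_T=(H-T)|_T+\{\Delta_T\}-L|_T.
\end{equation}
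Over a neighborhood of $\eta$, the divisor $L$ is effective and
exceptional. Therefore
\begin{equation}\label{eq3.2}
(f_*\mathcal O_Y(L))_\eta=\mathcal O_{X,\eta}.
\end{equation}
\end{step}

\begin{step}
We check that
\begin{equation}\label{eq3.3}
J_X(\Delta)=H^0(Y,L),\qquad
J_T(\Delta)=\mathbb C(W)\cap H^0(T,L|_T).
\end{equation}
Let $G\in J_X(\Delta)$, and let $E\subset Y$ be a prime divisor with
coefficient $d$ in $\Delta_Y$. If $\eta\in f(E)$, then
$\ord_EG\geq 0\geq-\coeff_EL$. Otherwise $\ord_EG>d-1$, that is,
$\ord_EG\geq\lfloor d\rfloor=-\coeff_EL$. Hence $G\in H^0(Y,L)$.

Conversely, let $0\ne G\in H^0(Y,L)$. Then $G\in\mathcal O_{X,\eta}$
by \eqref{eq3.2}, and $\Delta_Y-\ddiv G\leq H+\{\Delta_Y\}$ by
\eqref{eq3.1}. Hence
$$
A_\Delta(E)+\ord_EG\geq A_{H+\{\Delta_Y\}}(E)
$$
for every $E$ over $X$. The right-hand side is positive unless
$c_Y(E)$ is a stratum of $H$, in which case $\eta\in c_X(E)$. So
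$G\in J_X(\Delta)$.

The same argument on $T$ gives the second equality. Here we use that
the horizontal part of $L|_T$ is effective and that every stratum of
$(H-T)|_T$ dominates $W$.
\end{step}

\begin{step}
Consider the exact sequence of $\mathcal O(X)$-modules
$$
H^0(Y,L)\longrightarrow H^0(T,L|_T)
\overset{\delta}{\longrightarrow}H^1(Y,L-T).
$$
By \eqref{eq3.3}, the first map sends $J_X(\Delta)$ into
$J_T(\Delta)$, and it remains to prove $\delta(g)=0$ for
$g\in J_T(\Delta)$. Since $g$ lifts to $\mathcal O_{X,\eta}$, the
equality \eqref{eq3.2} shows that the germ of $\delta(g)$ at $\eta$ is
zero. On the other hand,
$$
L-T\sim_{\mathbb R,f}K_Y+(H-T)+\{\Delta_Y\}.
$$
By Theorem \ref{thm2.4} and Step 1, the support of every nonzero
element of $H^1(Y,L-T)$ contains $\eta$. Hence $\delta(g)=0$.
\end{step}
This proves the theorem.
\end{proof}

\begin{cor}\label{cor3.3}
In Setting \ref{set3.1}, we have $N_T=W\cap N_X$. In particular, $N_T$
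is the same for all places $T$ of $W$.
\end{cor}

\begin{proof}
Let $x\in W$. We shrink $X$ to affine neighborhoods of $x$. If
$x\notin N_X$, then we may assume $N_X=\emptyset$, which means
$1\in J_X(\Delta)$. Then $1\in J_T(\Delta)$, so $N_T=\emptyset$.

If $x\notin N_T$, then we may assume $1\in J_T(\Delta)$. Lift it to
$G\in J_X(\Delta)$. When $\Delta\geq 0$, the function $G$ is regular
by (b). It vanishes on $N_X$ and equals one on $W$, so $x\notin N_X$.
This proves the equality for effective $\Delta$, which is the only
case in which we claim it.

The last assertion holds for every $\Delta$ in Setting \ref{set3.1}.
Indeed, an affine open set meeting $W$ is disjoint from $N_T$ if and
only if $1\in J_T(\Delta)$ on that open set, and $J_T(\Delta)$ is
independent of $T$ by Theorem \ref{thm3.2}.
\end{proof}

For later reference, the two conclusions are
\begin{gather}
N_T=W\cap N_X\quad\text{if }\Delta\geq 0,\label{eq3.4}\\
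N_T\text{ is independent of }T\text{ for arbitrary }\Delta.
\label{eq3.5}
\end{gather}
We now lift one function repeatedly, following \cite{kawakita}.

\begin{thm}[Inversion of adjunction]\label{thm3.4}
In Setting \ref{set3.1}, assume that $\Delta\geq 0$. Then
$N_T^-=W\cap\Nlc(X,\Delta)$.
\end{thm}

\begin{proof}
The inclusion $\subset$ is clear from (a). Suppose that a closed point
$x\in W\cap\Nlc(X,\Delta)$ is not in $N_T^-$. After shrinking $X$
around $x$, we may assume that $X$ is affine and $N_T^-=\emptyset$.
Fix a prime divisor $E\subset Y$ with $A_\Delta(E)<0$ and $x\in f(E)$.
Fix also a nonzero $g\in\mathcal O(W)$ that vanishes on $N_T$. For
every vertical $F$ and every $\varepsilon>0$, we have
\begin{equation}\label{eq3.6}
A_{\Delta_T}(F)+\varepsilon\ord_Fg>0,
\end{equation}
because both terms are nonnegative and the second is positive when the
first is zero.

Let $G\in\mathcal O(X)$ be any lift of $g$. Choose $0<\varepsilon<1$
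with $\varepsilon\ord_EG\leq-A_\Delta(E)$, and put
$$
\Delta'=\Delta+(1-\varepsilon)\ddiv G\geq 0.
$$
By (c), the inequality \eqref{eq3.6} says that $g\in J_T(\Delta')$. By
Theorem \ref{thm3.2} and (b), the function $g$ has a lift
$G'\in J_X(\Delta')\subset\mathcal O(X)$. Since $\eta\notin f(E)$, we
get
$$
\ord_EG'>-A_{\Delta'}(E)
=-A_\Delta(E)+(1-\varepsilon)\ord_EG\geq\ord_EG.
$$
Thus $g$ has regular lifts of arbitrarily high order along $E$. By
Theorem \ref{thm2.5}, applied at a closed point of $E$ above $x$, it
has a lift in $\mathfrak m_x^k$ for every $k$. Hence
$g\in\bigcap_k\mathfrak m_x^k\mathcal O_{W,x}=0$, a contradiction.
\end{proof}

\section{On the discriminant b-divisor}\label{sec4}

For a place $T$, let $T\to W_T\to W$ be the Stein factorization. The
function field of $W_T$ is the algebraic closure of $\mathbb C(W)$ in
$\mathbb C(T)$. The point of this section is that the branches of
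$W_T$ become different places after an \'etale base change.

\begin{thm}\label{thm4.1}
In Setting \ref{set3.1}, let $P$ be a prime divisor over $W$. Then,
for every place $T$ of $W$ and every prime divisor $Q$ over $W_T$
lying over $P$,
$$
\alpha_{P,T}=\alpha_P\qquad\text{and}\qquad
\alpha_Q(T,\Delta_T)=m_{Q/P}\,\alpha_P.
$$
\end{thm}

\begin{proof}
Put $\beta(T,Q)=\alpha_Q(T,\Delta_T)/m_{Q/P}$. By \eqref{eq2.1},
$\alpha_{P,T}=\min_Q\beta(T,Q)$. It is therefore enough to prove
$\beta(T_1,Q_1)=\beta(T_2,Q_2)$ for any two choices $(T_1,Q_1)$ and
$(T_2,Q_2)$.

\setcounter{step}{0}
\begin{step}
We reduce to the case where $W$ is smooth and $P$ is a divisor on $W$,
as in \cite[Lemma 3.3]{fh-inv}. We may assume that $X$ is affine.
Choose a projective birational morphism $W'\to W$ such that $W'$ is
smooth and contains $P$. It is the blow-up of a nonzero ideal of
$\mathcal O(W)$. Let $X'\to X$ be the normalized blow-up of the
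preimage of this ideal in $\mathcal O(X)$. This is an isomorphism near
$\eta$. The strict transform of $W$ is finite and birational over
$W'$, hence isomorphic to $W'$. We replace $(X,\Delta)$ by its crepant
pullback to $X'$, and $W$ by $W'$.

Let $\xi$ be the generic point of $P$, and take a resolution $Y$
containing $T_1$ and $T_2$. Now $Q_i$ is a divisor on $W_{T_i}$, and
$\beta(T_i,Q_i)$ is the lc threshold of the pullback of $P$ over the
generic point of $Q_i$.
\end{step}

\begin{step}
We reduce to the case where $Q_i$ is the only divisor on $W_{T_i}$
above $P$. A finite algebra over a henselian local ring is a product
of local rings. So there is an \'etale neighborhood
$(U,u)\to(X,\xi)$ such that each connected component of
$W_{T_i}\times_XU$ has at most one point above $u$, for $i=1,2$. Since
$X$ and $W$ are normal, we can shrink $U$ around $u$ so that $U$ and
$W_U=W\times_XU$ are irreducible.

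Choose a component of $W_{T_i}\times_XU$ containing a point that lies
above both $u$ and the generic point of $Q_i$. Its preimage $T_i'$ in
$T_i\times_XU$ is smooth and connected, and it dominates $W_U$. Hence
the prime divisor $T_i'\subset Y\times_XU$ is a place of $W_U$ for
$(U,\Delta|_U)$. Setting \ref{set3.1} and lc thresholds are preserved
by \'etale base change. We replace $X$, $W$, $\xi$, and $T_i$ by $U$,
$W_U$, $u$, and $T_i'$. Then $\beta(T_i,Q_i)=\alpha_{P,T_i}$.
\end{step}

\begin{step}
Take $G\in\mathcal O_{X,\xi}$ whose restriction to $W$ is a local
equation of $P$. Let $t\in\mathbb R$, and let $N_{T_i}(t)$ be the set
$N_{T_i}$ formed with $\Delta+t\ddiv G$. Since $P$ has codimension one
in $W$, the image of a vertical divisor $F$ contains $\xi$ if and only
if $F$ lies over $P$. For such $F$ we have $\ord_F(G|_W)=m_{F/P}$. By
(c) and \eqref{eq2.1},
$$
t<\alpha_{P,T_i}\iff\xi\notin N_{T_i}(t).
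$$
By \eqref{eq3.5}, the right-hand side does not depend on $i$.
\end{step}
Hence $\alpha_{P,T_1}=\alpha_{P,T_2}$, as required.
\end{proof}

In particular, $\mathbf B$ is the discriminant b-divisor of
$(T,\Delta_T)\to Z$ for any one place $T$. So $\mathbf B$ and
$\mathbf M$ are well-defined $\mathbb R$-b-divisors, and their
coefficients are rational if $K_X+\Delta$ is $\mathbb Q$-Cartier.

\section{Canonical bundle formula for $\mathbb R$-divisors}\label{sec5}

Since condition $(*)$ involves only supports, Theorem \ref{thm2.7}
extends easily to real coefficients.

\begin{thm}\label{thm5.1}
Let $h\colon S\to V$ be a surjective morphism with connected fibers
between smooth projective varieties. Let $\Gamma$ be an
$\mathbb R$-divisor with snc support such that
$K_S+\Gamma\sim_{\mathbb R}h^*D$ for an $\mathbb R$-divisor $D$ on
$V$, and assume $(**)$. Then the moduli b-divisor has the form
$\sum_ir_i\overline{N_i}$, where $r_i>0$ and the $N_i$ are finitely
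many nef $\mathbb Q$-divisors on a smooth projective model dominating
$V$. If $V$ is a curve, then the $N_i$ are semi-ample.
\end{thm}

\begin{proof}
By generic smoothness and resolution of singularities, we can modify
$V$ and $S$, without changing the generic fiber, so that $\Gamma$ and
$D$ are supported on divisors $\Sigma_S$ and $\Sigma$ satisfying
$(*)$. Here $\Gamma$ is replaced by its crepant pullback and $D$ by
its pullback. Write
\begin{equation}\label{eq5.1}
K_S+\Gamma=h^*D+\sum_jc_j\ddiv\varphi_j
\end{equation}
with $c_j\in\mathbb R$ and $\varphi_j\in\mathbb C(S)^*$. We regard
\eqref{eq5.1} as a system of linear equations over $\mathbb Q$ for a
triple $z=(\Gamma^z,D^z,(c^z_j))$, where $\Gamma^z$ is supported on
$\Sigma_S$ and $D^z$ on $\Sigma$. Let $z_0$ be the given solution, and
let $\mathcal A$ be the smallest affine subspace defined over
$\mathbb Q$ that contains $z_0$. Every point of $\mathcal A$ is a
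solution.

An affine function defined over $\mathbb Q$ that vanishes at $z_0$
vanishes on $\mathcal A$. Hence any finitely many affine functions
defined over $\mathbb Q$ have constant sign ($+$, $0$, or $-$) near
$z_0$ in $\mathcal A$. So there is a simplex
$\mathcal P\subset\mathcal A$ with rational vertices $z_i$, containing
$z_0$ in its relative interior, on which the following hold:
\begin{itemize}
\item $\lfloor\Gamma^z\rfloor=\lfloor\Gamma\rfloor$, and
\item for each component $Q$ of $\Sigma$, a fixed $F$ attains the
minimum in
$$
\alpha_Q(S,\Gamma^z)=\min_F\frac{1-\coeff_F\Gamma^z}{\coeff_Fh^*Q},
$$
where $F$ ranges over the components of $h^*Q$ that dominate $Q$.
\end{itemize}

Let $\mathbf N^z$ be the moduli b-divisor for $z\in\mathcal P$. The
thresholds of the prime divisors on $V$ outside $\Sigma$ are equal to
one. So the second property shows that $\mathbf N^z_V$ is an affine
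function of $z$. By the first property, $(**)$ holds on $\mathcal P$.
Thus, for rational $z$, Theorem \ref{thm2.7} shows that
$\mathbf N^z_V$ is nef (semi-ample if $V$ is a curve) and that
$\mathbf N^z=\overline{\mathbf N^z_V}$.

For each prime divisor $Q$ over $V$, the threshold
$\alpha_Q(S,\Gamma^z)$ is a minimum of finitely many affine functions
of $z$, so it is continuous. Therefore
$\mathbf N^z=\overline{\mathbf N^z_V}$ for all $z\in\mathcal P$. It
remains to write $z_0$ as a convex combination $\sum_ir_iz_i$ and to
put $N_i=\mathbf N^{z_i}_V$.
\end{proof}

\section{Proof of Theorem \ref{thm1.2}}\label{sec6}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
There is nothing to prove if $W$ is a point, so we assume
$\dim W\geq 1$. The rationality assertion was proved at the end of
Section \ref{sec4}.

\setcounter{step}{0}
\begin{step}
We first choose a convenient place.

Let $(X^d,\Delta^d)$ be a dlt blow-up of an affine neighborhood of
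$\eta$ on which $(X,\Delta)$ is lc. Some lc center of $(X^d,\Delta^d)$
has its generic point above $\eta$, for instance the center of a
place. Let $S_0$ be minimal among such centers. Then the pair
$(S_0,\Gamma_0)$ is klt over $\eta$, and $\Gamma_0\geq 0$.

The variety $X^d$ is the blow-up of an ideal sheaf, and this sheaf
extends to $X$. Resolution of singularities can be performed without
changing the snc locus \cite[Theorem 10.45]{kollar-book}. So there is
a resolution $Y\to X$ of $(X,\Delta)$ that dominates $X^d$ near $\eta$
and is isomorphic to $X^d$ over the generic point of $S_0$. The strict
transform $S$ of $S_0$ is a stratum of $\Delta_Y^{=1}$, and $S\to W$
factors through a morphism $f_S\colon S\to Z$. Adjunction gives a
divisor $\Gamma$ with snc support such that
$(K_Y+\Delta_Y)|_S=K_S+\Gamma$, and we can write
\begin{equation}\label{eq6.1}
K_S+\Gamma=f_S^*D+\sum_jc_j\ddiv\varphi_j.
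\end{equation}

Let $\mathbb K$ be the algebraic closure of $\mathbb C(Z)$ in
$\mathbb C(S)$. Over $\eta$, the birational morphism
$(S,\Gamma)\to(S_0,\Gamma_0)$ is crepant, so $-\lfloor\Gamma\rfloor$
is effective and exceptional over $S_0$ there. Hence the generic fiber
of $f_S$, viewed as a variety over $\mathbb K$, satisfies $(**)$.

Let $T$ be the exceptional divisor of the blow-up of $Y$ along $S$, or
$T=S$ if $S$ is a divisor. It is a place of $W$. Locally over $S$, the
pair $(T,\Delta_T)$ is the product of $(S,\Gamma)$ with a projective
space carrying its coordinate hyperplanes. This remains true after
base change to any higher model of $S$. Hence
$\mathbb C(W_T)=\mathbb K$, and the two pairs have the same
thresholds. Theorem \ref{thm4.1} gives
\begin{equation}\label{eq6.2}
\alpha_Q(S,\Gamma)=m_{Q/P}\,\alpha_P
\end{equation}
for every prime divisor $Q$ over $W_T$ lying over $P$.
\end{step}

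\begin{step}
Next we compactify, and we compare $\mathbf M$ with a moduli
b-divisor.

By Chow's lemma and resolution, there is a projective birational
morphism $Z_1\to Z$ such that $Z_1$ is open in a smooth projective
variety $Z^c$. Let $D^c$ be the closure in $Z^c$ of the pullback of
$D$. Choose morphisms of smooth projective varieties
$$
S^c\overset{h}{\longrightarrow}V\longrightarrow Z^c
$$
that realize the inclusions
$\mathbb C(S)\supset\mathbb K\supset\mathbb C(Z)$ and such that
$S^c\dashrightarrow S$ is a morphism on the preimage of $Z_1$. Define
$\Gamma^c$ on $S^c$ by the formula \eqref{eq6.1}, with the pullback of
$D^c$ in place of $f_S^*D$. Over $Z_1$ it is the crepant pullback of
$\Gamma$. After blowing up $S^c$, we may assume that $\Gamma^c$ has
snc support. The generic fiber still maps crepantly onto that of
$(S_0,\Gamma_0)$, so $(**)$ holds. By Theorem \ref{thm5.1}, the moduli
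b-divisor of $(S^c,\Gamma^c)\to V$ is
$$
\mathbf N=\sum_ir_i\overline{N_i},
$$
where $r_i>0$ and the $N_i$ are nef $\mathbb Q$-divisors on a smooth
projective model $V_1\to V$.

Let $Z''\to Z_1$ be any proper birational morphism with $Z''$ normal,
and let $\pi\colon V''\to Z''$ be the normalization in $\mathbb K$.
Let $Q\subset V''$ be a prime divisor, and put $P=\pi(Q)$ and
$m=m_{Q/P}$. By the ramification formula and \eqref{eq6.2}, the
coefficient of $Q$ in $\pi^*(K_{Z''}+\mathbf B_{Z''})-K_{V''}$ is
$$
-(m-1)+m(1-\alpha_P)=1-\alpha_Q(S,\Gamma).
$$
This is the coefficient of the discriminant at $Q$. Therefore
\begin{equation}\label{eq6.3}
\pi^*\mathbf M_{Z''}=\mathbf N_{V''}.
\end{equation}
\end{step}

\begin{step}
We prove (i), (ii), (iii), and the assertion on curves.

We flatten the generically finite morphism $V_1\to Z^c$ by a blow-up
of the base \cite[Th\'eor\`eme 5.2.2]{rg} and then resolve the base.
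This gives a smooth projective model $Z^\flat\to Z^c$ whose
normalization $\pi\colon V^\flat\to Z^\flat$ in $\mathbb K$ dominates
$V_1$. We denote the pullback of $N_i$ to $V^\flat$ by $N_i$ again.
Let $Z'\subset Z^\flat$ be the preimage of $Z_1$, and let
$p\colon Z'\to Z$ be the induced morphism.

Let $\sigma\colon Z''\to Z'$ be a higher model. Since $\mathbf N$
descends to $V^\flat$, the equality \eqref{eq6.3} shows that
$\mathbf M_{Z''}$ and $\sigma^*\mathbf M_{Z'}$ have the same pullback
to $V''$. So they are equal. Thus
$\mathbf M=\overline{\mathbf M_{Z'}}$, and (ii) follows from
$\mathbf K+\mathbf B=\overline D-\mathbf M$. Pushing \eqref{eq6.3}
forward, we obtain
$$
\mathbf M_{Z'}=\sum_i\frac{r_i}{\deg\pi}\,(\pi_*N_i)|_{Z'}.
$$
The map $\pi_*$ preserves linear equivalence, and a general member of
a free linear system on $V^\flat$ misses any given fiber of $\pi$.
Hence $\pi_*$ preserves semi-ampleness. A nef divisor is a limit of
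ample ones, so $\pi_*$ preserves nefness as well. This proves (i). If
$W$ is a curve, then the $N_i$ are semi-ample, and so is
$\mathbf M_{Z'}$. Finally, we replace $Z^\flat$ by a log resolution of
the closure of $\mathbf B_{Z'}$. This preserves what we have proved,
and it gives (iii) by (ii).
\end{step}

\begin{step}
We prove (iv), (v), and $\mathbf B_Z\geq 0$.

By (ii), $\alpha_P$ is the log discrepancy of $P$ with respect to
$(Z',\mathbf B_{Z'})$. By Theorem \ref{thm4.1}, it is also the minimum
of $A_{\Delta_T}(F)/m_{F/P}$ over the divisors $F$ lying over $P$.
Together with (iii), this gives
$$
\nu\circ p(\mathbf B^{>1}_{Z'})=\bigcup_{\alpha_P<0}c_W(P)=N_T^-,
\qquad
\nu\circ p(\mathbf B^{\geq 1}_{Z'})
=\bigcup_{\alpha_P\leq 0}c_W(P)=N_T.
$$
Now (iv) is Theorem \ref{thm3.4}. The set $N_X$ is the union of
$\Nlc(X,\Delta)$ and the lc centers not containing $W$, so (v) is
\eqref{eq3.4}.

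For the effectivity we may assume that $X$ is affine. The same two
descriptions of $\alpha_P$, with (iii), give
$$
J_T(\Delta)
=\{g\in\mathbb C(Z)\mid\alpha_P+\ord_Pg>0\text{ for all }P\}
=H^0(Z',-\lfloor\mathbf B_{Z'}\rfloor).
$$
By Theorem \ref{thm3.2} and (b), these functions are regular on $W$.
Since $Z$ is affine, we get
$p_*\mathcal O_{Z'}(-\lfloor\mathbf B_{Z'}\rfloor)\subset\mathcal O_Z$.
At the codimension one points of $Z$, this says
$\lfloor\mathbf B_Z\rfloor\geq 0$.
\end{step}

\begin{step}
Only the two equivalences remain, and the first is immediate from
(iv).

If $\mathbf B^{\geq 1}_{Z'}=0$, then (v) shows that $(X,\Delta)$ is lc
near $W$ and that $W$ contains no smaller lc center. Conversely,
suppose that $(X,\Delta)$ is lc near $W$ and that
$\mathbf B^{\geq 1}_{Z'}\ne 0$. Then $\Delta_T^{>1}=0$ and
$N_T\ne\emptyset$. By (a), some stratum of $\Delta_T^{=1}$ is
vertical. It is also a stratum of the coefficient one part on the
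resolution containing $T$. Its image is therefore an lc center
strictly contained in $W$, so $W$ is not minimal.
\end{step}
All assertions of Theorem \ref{thm1.2} are now established.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
Take the traces $B_Z=\mathbf B_Z\geq 0$ and $M_Z=\mathbf M_Z$. By (i),
$\mathbf M_{Z'}$ is a positive combination of Cartier divisors that
are nonnegative on all complete curves. So these data form an NQC
generalized pair in the sense of \cite[Section 2]{han-li}. By (ii) and
(iii), it is generalized lc if and only if $\mathbf B^{>1}_{Z'}=0$,
and generalized klt if and only if $\mathbf B^{\geq 1}_{Z'}=0$. Thus
(A) and (B) are the two equivalences in Theorem \ref{thm1.2}.
\end{proof}

We end with two remarks, neither of which was used above.

\begin{rem}[Divisorial centers]
If $W$ is a divisor, then its only place is its strict transform.
Hence $\mathbf B_Z$ is the different, and $\mathbf M=0$ for the choice
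$D=K_Z+\mathbf B_Z$. Theorem \ref{thm1.1} then becomes the usual lc
and plt inversion of adjunction.
\end{rem}

\begin{rem}[Semi-ampleness]
Bakker, Filipazzi, Mauri, and Tsimerman have proved, by much deeper
Hodge theory, that the moduli part of a generically effective
lc-trivial fibration is b-semi-ample \cite[Theorem 1.5]{bfmt}. For the
resulting form of adjunction, see \cite[Theorem 7.6]{bfmt}. Step 3
above shows in any dimension that semi-ampleness passes from the $N_i$
to $\mathbf M_{Z'}$.
\end{rem}

\end{document}
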